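\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\perm{\operatorname{perm}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Comp{\mathbb{C}}
\newcommand\Pol{\mathcal{P}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\vy{\boldsymbol{y}}
\newcommand\vz{\boldsymbol{z}}

\title{Enumeration of Chained Alternating Sign Matrices\\
 and a Sylvester--Franke Identity for Square Ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A circular chained alternating sign matrix consists of $k$ square matrices of
order $n$ glued around a common corner, with signs alternating along each line.
Heuer, Morrow, Noteboom, Solhjem, Striker and Vorland introduced these objects
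and counted them in special cases. We complete the list of product formulae for
$k\le4$ and find the growth rate for every $k$, up to a polynomial factor when $k$
is even. We do not obtain a closed formula for $k\ge5$. The numbers are governed by
the corner transfer matrix of square ice, and our main theorem evaluates the
determinant of each block of this matrix as a power of the number of alternating
sign matrices. With spectral parameters, this is an analogue of the
Sylvester--Franke identity for the Izergin--Korepin partition function.
\end{abstract}

\section{Introduction}

Call a finite sequence of integers \emph{admissible} if each of its partial sums is
$0$ or $1$. An \emph{alternating sign matrix} (ASM) is a square matrix whose rows
and columns are admissible with sum $1$. Zeilberger \cite{Z} and Kuperberg \cite{K1}
proved that the number of $n\times n$ ASMs is
\[
A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}.
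\]

Heuer, Morrow, Noteboom, Solhjem, Striker and Vorland \cite{H} generalized ASMs as
follows. Let $B^{(\ell)}$, $\ell\in\mathbb{Z}/k\mathbb{Z}$, be $n\times n$ integer
matrices, called \emph{boards}. A \emph{line} is the $i$th row of $B^{(\ell-1)}$, read
from left to right, followed by the $i$th column of $B^{(\ell)}$, read from bottom to
top. The $n$ lines with the same $\ell$ form a \emph{bundle}. The $k$-tuple is a
\emph{circular chained ASM} if
\begin{itemize}
\item[(a)] every line is admissible, and
\item[(b)] the sum of all entries takes its largest possible value $\lfloor nk/2\rfloor$.
\end{itemize}
Each entry is counted twice in the line sums. Thus all lines have sum $1$ if $nk$ is
even, and all but one have sum $1$ if $nk$ is odd. Let $N(n,k)$ be the number of
circular chained ASMs. The case $(n,k)=(4,6)$ is the board of three-person chess.

Four boards fit together into a $2n\times2n$ ASM, and shifting $\ell$ rotates it by a
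right angle. Kuperberg's formulae \cite{K2} for half-turn and quarter-turn symmetric
ASMs therefore take the following form.

\begin{theorem}[\cite{Z,K1,K2}]\label{thm:known}
Put $H_n=A_n^2\prod_{j=0}^{n-1}(3j+2)/(3j+1)$. Then
\[
N(n,4)=A_{2n},\qquad N(n,2)=H_n,\qquad N(2m,1)=A_m^2H_m .
\]
\end{theorem}

In \cite{H}, special families of this kind are counted and small values are tabulated.
The general enumeration is left open. Our first theorem gives the remaining cases with
$k\le4$. Let
\[
PP(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+c-1}{i+j-1}
\]
be the number of plane partitions in an $a\times b\times c$ box.

\begin{theorem}\label{thm:product}
We have
\begin{itemize}
\item[(1)] $N(2m+1,1)=\frac12\,A_{m+1}^2H_{m+1}$,
\item[(2)] $N(2m,3)=A_{3m}\,PP(m,m,m)$,
\item[(3)] $N(2m+1,3)=\frac32\,A_{3m+2}\,PP(m,m+1,m+1)$.
\end{itemize}
\end{theorem}

Thus $N(n,3)=3,14,3861,148720,\dots$. Part (2) is a translation of the formula of
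Cantini and Sportiello \cite{CS} for three-bundle domains. Parts (1) and (3) follow
from known formulae by a short bijection.

To treat all $k$, we study a single board. Call an $n\times n$ matrix a \emph{corner}
if its rows, read from the left, and its columns, read from the top, are admissible.
Its \emph{type} is the pair $(S,T)$ of subsets of $[n]=\{1,\dots,n\}$ that index the
rows and the columns with sum $1$. Let $P_{n,m}(\xi)$ be the matrix, indexed by the
$m$-subsets of $[n]$, whose $(S,T)$ entry counts the corners of type $(S,T)$ with a
weight $\xi$ for each entry $-1$. These matrices are the blocks of a finite corner
transfer matrix in the sense of Baxter \cite{Ba}. The single entry of $P_{n,n}(\xi)$
is the $\xi$-enumeration $A_n(\xi)$ of ASMs. Here is our main result. As usual,
$\binom rs=0$ unless $0\le s\le r$.

\begin{theorem}\label{thm:det}
For $n\ge2$ and $0\le m\le n$, we have
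\[
\det P_{n,m}(\xi)=\xi^{\binom n2\binom{n-2}{m-1}}\,A_n(\xi)^{\binom{n-2}{m-2}} .
\]
Moreover $P_{n,m}(\xi)$ is positive definite for every $\xi>0$.
\end{theorem}

For example, with the subsets in lexicographic order,
\[
\det P_{4,2}(1)=\det\begin{pmatrix}
49&37&16&14&7&2\\
37&33&19&14&9&3\\
16&19&20&9&10&4\\
14&14&9&7&5&2\\
7&9&10&5&6&3\\
2&3&4&2&3&2
\end{pmatrix}=42=A_4 .
\]

The closest earlier result that we know is due to Biane, Cantini and Sportiello
\cite{BCS}. They showed that the matrix counting $n\times n$ ASMs by the positions of
the $1$s in the first and last rows has determinant $(-A_{n-1})^{n-3}$. The case
$m=n-1$ of Theorem~\ref{thm:det} is the counterpart for the last row and last column.
The other cases concern several rows and columns at once.

For chained ASMs we obtain the following. Put $\kappa=3\sqrt3/4$.

\begin{theorem}\label{thm:allk}
\begin{itemize}
\item[(1)] For each $n\ge2$ there are real algebraic integers
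$\mu_1,\dots,\mu_{2^n}$, half positive and half negative, such that
\[
N(n,k)=\sum_i\mu_i^k\quad\text{whenever $nk$ is even},
\qquad \prod_i|\mu_i|=A_n^{2^{n-2}} .
\]
\item[(2)] For each even $k\ge4$ there are constants $c_k,C_k>0$ such that, for all $n$,
\[
c_k\,n^{(18-7k)/72}\le N(n,k)\,\kappa^{-kn^2}\le C_k\,n^{-5k/144}.
\]
\item[(3)] For each $k\ge1$ we have $\log N(n,k)=kn^2\log\kappa+O(n)$ as $n\to\infty$.
\end{itemize}
\end{theorem}

In Section~2 we introduce spectral parameters and state the multivariate form of
Theorem~\ref{thm:det}. Section~3 contains the key step, a compound determinant identity
for domain wall partition functions. The theorems are proved in Section~4, and
Section~5 describes what remains open.

\section{Partition functions and Schur functions}

Attach variables $\vx=(x_1,\dots,x_n)$ to the rows of a corner and
$\vy=(y_1,\dots,y_n)$ to its columns. For $q\ne0$, put
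\[
a(x,y)=x-y,\qquad b(x,y)=qx-q^{-1}y,\qquad t=q^{-2}.
\]
Let $r$ be the sum of the entries to the left of the cell $(i,j)$, and $c$ the sum of
the entries above it. The weight of the cell is
\[
\begin{array}{c|c|c|c|c}
\text{entry}&0,\ r=c&0,\ r\ne c&1&-1\\ \hline
\text{weight}&a(x_i,y_j)&b(x_i,y_j)&1&(q-q^{-1})^2x_iy_j
\end{array}
\]
and the weight of a corner is the product of the weights of its cells. These are the
usual weights of square ice, up to a change of gauge.

Let $P_{n,m}(\vx,\vy)$ be the matrix whose $(S,T)$ entry is the total weight of the
corners of type $(S,T)$, where $\#S=\#T=m$. For $m=n$ its entry is the domain wall
partition function $Z_n(\vx;\vy)$. This is a homogeneous polynomial of degree $n(n-1)$,
of degree at most $n-1$ in each variable.

We recall three standard facts; see \cite{KBI,K1}. The first consists of commutation
relations of the algebraic Bethe ansatz, which follow from the Yang--Baxter equation.

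\begin{theorem}[Korepin \cite{Ko}, Izergin \cite{I}]\label{thm:IK}
\begin{itemize}
\item[(1)] Consider two adjacent rows, the upper one with variable $x$ and sum $s$, and
the lower one with variable $x'$ and sum $s'$. Fix all other row and column sums, and let
$p_{ss'}(x,x')$ be the total weight. Then $p_{00}$ and $p_{11}$ are symmetric, and
\begin{equation}\label{exchange}
p_{10}(x,x')=\frac{b(x',x)}{x'-x}\,p_{01}(x',x)
-\frac{(q-q^{-1})x'}{x'-x}\,p_{01}(x,x').
\end{equation}
\item[(2)] $Z_n$ is symmetric in $\vx$ and in $\vy$, and
\begin{equation}\label{korepin}
Z_n\big|_{x_1=y_1}=\prod_{i=2}^n b(x_i,y_1)\,b(y_1,y_i)\cdot
Z_{n-1}(x_2,\dots,x_n;y_2,\dots,y_n).
\end{equation}
\item[(3)] We have
\begin{equation}\label{izergin}
Z_n=\frac{\prod_{i,j}a(x_i,y_j)b(x_i,y_j)}{\prod_{i<j}(x_j-x_i)(y_i-y_j)}
\det\left(\frac1{a(x_i,y_j)b(x_i,y_j)}\right)_{1\le i,j\le n}.
\end{equation}
\end{itemize}
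\end{theorem}

We also need two results on Schur functions.

\begin{theorem}\label{thm:schur}
\begin{itemize}
\item[(1)] (Okada \cite{O}, Stroganov \cite{St}.) If $q=e^{\pi\sqrt{-1}/3}$, then
$Z_n(\vx;\vy)$ is a nonzero constant multiple of the Schur function
$s_{(n-1,n-1,\dots,1,1,0,0)}(\vx,q^2\vy)$.
\item[(2)] (Dvornicich and Zannier \cite{DZ}.) Let $r\ge3$, and let
$0=c_1<\dots<c_r$ be integers with greatest common divisor $1$. Then
$\det(z_i^{c_j})/\prod_{i<j}(z_j-z_i)$ is constant or irreducible in
$\Comp[z_1,\dots,z_r]$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:irr}
Let $n\ge2$. For all $q$ close to $e^{\pi\sqrt{-1}/3}$, the polynomial $Z_n$ is
irreducible in $\Comp[\vx,\vy]$.
\end{corollary}

\begin{proof}
At $q=e^{\pi\sqrt{-1}/3}$, apply Theorem~\ref{thm:schur} with the exponents
$0,1,3,4,\dots,3n-3,3n-2$. The reducible forms of a given degree make up a closed set,
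since projectively they are a finite union of images of products of projective spaces.
\end{proof}

From now on $n\ge2$ and $0\le m\le n$, and we write
\[
e=\binom{n-2}{m-2},\qquad g=\binom{n-2}{m-1}.
\]
For $i\ne j$, the number of $m$-subsets containing both $i$ and $j$ is $e$, and the
number containing $i$ but not $j$ is $g$. The multivariate form of
Theorem~\ref{thm:det} is the following.

\begin{theorem}\label{thm:multi}
We have
\[
\det P_{n,m}(\vx,\vy)=Z_n(\vx;\vy)^e\,
\prod_{i<j}\bigl(b(x_j,x_i)\,b(y_i,y_j)\bigr)^g\,
\prod_{i,j}a(x_i,y_j)^{\binom{n-1}{m}} .
\]
\end{theorem}

\section{A compound determinant identity}

The Sylvester--Franke identity says that the $m\times m$ minors of an $n\times n$ matrix
$X$ form a matrix of determinant $(\det X)^{\binom{n-1}{m-1}}$. In this section we prove
an analogue in which minors are replaced by domain wall partition functions.

Write $\vx_S=(x_i)_{i\in S}$. For an $m$-subset $T$ and $\vz=(z_1,\dots,z_m)$, put
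\[
\Phi_T(\vz)=Z_m(\vz;\vy_T)\prod_{i=1}^m\prod_{j\notin T}(z_i-y_j).
\]

\begin{theorem}\label{thm:compound}
With $S$ and $T$ running over the $m$-subsets of $[n]$, we have
\begin{equation}\label{compound}
\det\bigl(\Phi_T(\vx_S)\bigr)_{S,T}
=Z_n(\vx;\vy)^e\prod_{i<j}\bigl((x_j-x_i)(y_i-y_j)\bigr)^g .
\end{equation}
\end{theorem}

At $q=1$ an entry $-1$ has weight zero and $a=b$. Hence
$Z_n=\perm C\cdot\prod_{i,j}(x_i-y_j)$, where $C=(1/(x_i-y_j))$ is the Cauchy matrix and
$\perm$ is the permanent. Together with Cauchy's formula for $\det C$, the theorem then
gives an identity for the permanents of the submatrices $C_{S,T}$.

\begin{corollary}
For the $n\times n$ Cauchy matrix $C$,
\[
\det\bigl(\perm C_{S,T}\bigr)_{\#S=\#T=m}
=(\det C)^{\binom{n-2}{m-1}}(\perm C)^{\binom{n-2}{m-2}} .
\]
\end{corollary}

We prove Theorem~\ref{thm:compound} by identifying factors through null vectors, as in
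\cite{Kr}. We use the following principle.
\begin{itemize}
\item[$(*)$] If a square matrix of polynomials has corank at least $r$ on the zero set
of an irreducible polynomial $p$, then $p^r$ divides its determinant.
\end{itemize}
This follows from the Smith normal form over the local ring at $(p)$. The difficulty is
to find $e$ independent null vectors when $Z_n=0$.

Call $\vy$ \emph{separated} if the $2n$ numbers $y_j$, $ty_j$ are distinct. For $m\ge2$,
let $W$ be the space of symmetric polynomials $H(z_1,\dots,z_m)$, of degree at most $n-1$
in each variable, that satisfy
\begin{equation}\label{wheel}
H(y_j,ty_j,z_3,\dots,z_m)=0\qquad(1\le j\le n).
\end{equation}
This is a form of the well-known wheel condition; compare \cite{BCS}.

\begin{lemma}\label{lem:basis}
For all $m$ we have
\begin{equation}\label{diag}
\Phi_T(\vy_S)=\delta_{S,T}\prod_{\substack{i,j\in T\\ i\ne j}}b(y_i,y_j)
\prod_{i\in T,\ j\notin T}(y_i-y_j).
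\end{equation}
If $m\ge2$ and $\vy$ is separated, then the $\Phi_T$ form a basis of $W$.
\end{lemma}

\begin{proof}
If $S\ne T$, an index in $S\setminus T$ gives a vanishing factor of $\Phi_T(\vy_S)$.
If $S=T$, use (\ref{korepin}) repeatedly. This proves (\ref{diag}).

The polynomial $\Phi_T$ satisfies (\ref{wheel}). For $j\notin T$ this is clear, and for
$j\in T$ it follows from (\ref{korepin}) and $b(ty_j,y_j)=0$. So $\Phi_T\in W$.

The diagonal values in (\ref{diag}) are nonzero. It therefore remains to show that an
element $H\in W$ vanishing at every $\vy_S$ is zero. We show by descending induction on
$r=\#R\le m$ that $H(\vy_R,z_{r+1},\dots,z_m)$ vanishes identically. For $r=m$ this is the
assumption. For $r<m$, regard it as a polynomial in $z_{r+1}$. It vanishes at $y_j$ for
$j\notin R$ by induction, and at $ty_j$ for $j\in R$ by (\ref{wheel}). These are $n$
distinct points, and the degree is less than $n$. The case $r=0$ gives $H=0$.
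\end{proof}

\begin{lemma}\label{lem:corank}
Let $m\ge2$ and $t\ne1$, and suppose that $Z_2$ and $Z_n$ are irreducible. Then the
matrix $(\Phi_T(\vx_S))$ has corank at least $e$ at every point of the hypersurface
$V=\{Z_n=0\}\subset\Comp^{2n}$.
\end{lemma}

\begin{proof}
Let $\Pol_r$ be the space of polynomials in $u$ of degree at most $r$. Put
$F(u)=\prod_{i=1}^n(u-x_i)$, and define $\lambda:\Pol_n\to\Comp^n$ by
\[
\lambda_j(h)=F(ty_j)\,h(y_j)-F(y_j)\,h(ty_j).
\]
Note that $\lambda(F)=0$. We divide the proof into four claims.

\medskip\noindent
\textbf{Claim 1.} \emph{At every point of $V$, the map $\lambda$ has rank at most $n-1$.}

Put $F_i=F/(u-x_i)$. Then
\[
\lambda_j(F_i)=\frac{(t-1)y_j\,F(y_j)F(ty_j)}{(x_i-y_j)(x_i-ty_j)} .
\]
Suppose that the $x_i$ are distinct and differ from all $y_j$ and $ty_j$. Then
$F,F_1,\dots,F_n$ is a basis of $\Pol_n$, and $\det(\lambda_j(F_i))=0$ on $V$ by
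(\ref{izergin}). Such points are dense in $V$, because $Z_n$ is irreducible of degree at
least $2$. The claim follows.

\medskip
We now choose a special point $p_0\in V$. Take $x_j=y_j$ for $j\le n-2$, and take
$x_{n-1}$, $x_n$ and $\vy$ such that
\[
Z_2(x_{n-1},x_n;y_{n-1},y_n)=0,\qquad \vy\text{ is separated},\qquad
F(ty_j)\ne0\quad(1\le j\le n).
\]
The last two conditions exclude finitely many hyperplanes, which cannot cover an
irreducible quadric. So such a point exists, and it lies on $V$ by (\ref{korepin}).
At $p_0$ we have
\begin{equation}\label{special}
\lambda_j(h)=F(ty_j)\,h(y_j)\qquad(j\le n-2).
\end{equation}

\noindent
\textbf{Claim 2.} \emph{On a neighbourhood $U$ of $p_0$ in $V$, the map $\lambda$ has
rank $n-1$, and there are nowhere vanishing continuous functions $d_1,\dots,d_n$ with
$\sum_jd_j\lambda_j=0$.}

At $p_0$, a relation $\sum_jd_j\lambda_j=0$ is a linear relation among the evaluations at
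the $n+2$ distinct points $y_1,\dots,y_n,ty_{n-1},ty_n$. The coefficient of the evaluation
at $y_j$ is $d_jF(ty_j)$. Any $n+1$ of these evaluations are independent on $\Pol_n$.
Hence a nonzero vector $(d_j)$ is unique up to a scalar and has no zero entry. It exists
by Claim~1. So the rank is $n-1$ at $p_0$, and by Claim~1 also at nearby points of $V$.
Normalizing $d_n=1$ proves the claim. We shrink $U$ so that $\vy$ is separated on it.

\medskip
Next we construct elements of $W$ at each point of $U$. For $1\le s\le n-2$, Lagrange
interpolation at $y_1,\dots,y_n,ty_n$ gives continuous functions $\alpha_{sj}$ and
$\beta_s$ with
\[
f(ty_s)=\sum_{j=1}^n\alpha_{sj}f(y_j)+\beta_sf(ty_n)\qquad(f\in\Pol_n).
\]
Define a column vector $\gamma^{(s)}(f)\in\Comp^n$ by
\[
d_j\,\gamma^{(s)}_j(f)=\delta_{j,s}f(ty_s)-\alpha_{sj}f(y_j)-\delta_{j,n}\beta_sf(ty_n).
\]
Let $f=\prod_{i=1}^m(u-z_i)$. For each of the $e$ subsets $K\subset[n-2]$ of size $m-2$,
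form the $n\times(n-1)$ matrix
\[
N_K(f)=\Bigl(\lambda(f),\ \lambda(uf),\ \dots,\ \lambda(u^{n-m}f),\
\bigl(\gamma^{(s)}(f)\bigr)_{s\in K}\Bigr).
\]
It has two properties.
\begin{itemize}
\item[(i)] The row vector $d=(d_1,\dots,d_n)$ satisfies $d\,N_K(f)=0$.
\item[(ii)] Every entry of the $j$th row is a linear combination of $f(y_j)$ and $f(ty_j)$.
\end{itemize}
Let $H_K(\vz)$ be the determinant of the first $n-1$ rows. Since $d_n\ne0$, property (i)
shows that $H_K(\vz)\ne0$ if and only if $N_K(f)$ has rank $n-1$.

\medskip\noindent
\textbf{Claim 3.} \emph{We have $H_K\in W$, and $H_K(\vx_S)=0$ for every $m$-subset $S$.}

The entries of $N_K(f)$ are linear in $f$. So $H_K$ is symmetric, of degree at most $n-1$
in each $z_i$. If $f(y_j)=f(ty_j)=0$, the $j$th row vanishes by (ii). Relation (i) is
independent of this one, because $d$ has no zero entry. Thus the rank is at most $n-2$,
which proves (\ref{wheel}).

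If $\vz=\vx_S$, then $F=fh$ with $0\ne h\in\Pol_{n-m}$. Now $\lambda(F)=0$ is a nontrivial
linear relation among the first $n-m+1$ columns. So $H_K(\vx_S)=0$.

\medskip\noindent
\textbf{Claim 4.} \emph{At $p_0$, the polynomials $H_K$ are linearly independent.}

Put $G=\prod_{j\le n-2}(u-y_j)$. By Claim~2 and (\ref{special}), we have
$\ker\lambda=G\cdot E$ for a two-dimensional subspace $E\subset\Pol_2$. Choose a monic
quadratic polynomial $w\notin E$ that vanishes at none of the points $y_j$, $ty_j$. For an
$(m-2)$-subset $L\subset[n-2]$, put $f_L=w\prod_{j\in L}(u-y_j)$, and let $\vz_L$ be its
list of roots.

Let $j\in L$. By (\ref{special}), the $j$th row of $N_K(f_L)$ is zero, except for the
nonzero entry $f_L(ty_j)/d_j$ in the column $\gamma^{(j)}$ when $j\in K$. If $K\ne L$, we
take $j\in L\setminus K$ and find $H_K(\vz_L)=0$.

If $K=L$, the rows indexed by $K$ show that a linear relation among the columns cannot
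involve any $\gamma^{(s)}$. It therefore has the form $\lambda(f_Kh)=0$ with
$h\in\Pol_{n-m}$. Then $f_Kh=Gv$ with $v\in E$. Since $w$ is prime to $G$, it divides $v$.
As $\deg v\le2$ and $w\notin E$, we get $v=0$, and so $h=0$. Hence $N_K(f_K)$ has rank
$n-1$, and $H_K(\vz_K)\ne0$. This proves the claim.

\medskip
By continuity, the $H_K$ stay independent near $p_0$ in $V$. Expand them in the basis
$\Phi_T$ of Lemma~\ref{lem:basis}. By Claim~3, the coefficient vectors are $e$ independent
null vectors of $(\Phi_T(\vx_S))$. Finally, having corank at least $e$ is a Zariski closed
condition, and a nonempty Euclidean open subset of the irreducible variety $V$ is Zariski
dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compound}]
Both sides are Laurent polynomials in $q$. We may therefore take $q$ close to
$e^{\pi\sqrt{-1}/3}$, so that $t\ne1$ and Corollary~\ref{cor:irr} applies to $Z_2$ and
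$Z_n$. Let $D$ be the left side of (\ref{compound}).

By Lemma~\ref{lem:corank} and $(*)$, $D$ is divisible by $Z_n^e$; for $m\le1$ this is
trivial, as $e=0$. If $x_i=x_j$, the rows $R\cup\{i\}$ and $R\cup\{j\}$ agree for each of
the $g$ subsets $R\subset[n]\setminus\{i,j\}$ of size $m-1$. So $(x_j-x_i)^g$ divides $D$.
The same argument for columns shows that $(y_i-y_j)^g$ divides $D$. These factors are
pairwise coprime, so the right side of (\ref{compound}) divides $D$.

Each entry is homogeneous of degree $m(n-1)$, and
\[
m(n-1)\binom nm=n(n-1)(e+g).
\]
So the quotient does not depend on $\vx$ and $\vy$. At $\vx=\vy$, by (\ref{diag}) and
(\ref{korepin}), both sides equal
\[
\prod_{i\ne j}b(y_i,y_j)^e\,(y_i-y_j)^g .
\]
Hence the quotient is $1$.
\end{proof}

\section{Proofs}

We first reduce the corner transfer matrix to the matrix of Section~3. The triangular
change of basis that we use is familiar from the algebraic Bethe ansatz; compare \cite{MS}.

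\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $Q_{S,T}$ be the total weight of the corners whose last $m$ rows and last $m$ columns
have sum $1$, when these rows carry the variables $\vx_S$ and these columns carry $\vy_T$.
The other rows and columns carry the remaining variables.

In such a corner the first $n-m$ rows vanish, since the first nonzero row of a corner
contains no $-1$ and so has sum $1$. The first $n-m$ columns vanish for the same reason.
Hence
\begin{equation}\label{Q}
Q_{S,T}=\Phi_T(\vx_S)\prod_{i\notin S}\prod_{j=1}^na(x_i,y_j).
\end{equation}

Start from the $(S,T)$ entry of $P=P_{n,m}(\vx,\vy)$. Take the indices $j\notin S$ in
increasing order, and use (\ref{exchange}) to move the sum $0$ in row $j$ above all the
sums $1$ that precede it. Let $R\subset[j-1]$ index the variables carried by those rows of
sum $1$ before the move.

If we take the first term of (\ref{exchange}) at every step, then $R$ is unchanged and the
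coefficient is $\prod_{i\in R}b(x_j,x_i)/(x_j-x_i)$. In every other term $x_j$ is left
behind on a row of sum $1$, so one element of $R$ is replaced by the larger index $j$.

Order the $m$-subsets by the sums of their elements. The whole process is then described
by a triangular matrix $X$, independent of $\vy$ and $T$, with diagonal entries
\[
X_{S,S}=\prod_{i\in S,\ j\notin S,\ i<j}\frac{b(x_j,x_i)}{x_j-x_i}.
\]

Now transpose, exchange $\vx$ and $\vy$, and replace $q$ by $q^{-1}$. This only changes the
signs of the weights of the zero entries, whose number is congruent to $n^2-m$ modulo $2$.
So the same process applies to the columns. It gives a triangular matrix $Y$ with
\[
Y_{T,T}=\prod_{i\in T,\ j\notin T,\ i<j}\frac{b(y_i,y_j)}{y_i-y_j},
\]
and $P=X\,Q\,Y^{\mathsf T}$. Therefore
\[
\det P=\det Q\cdot\prod_{i<j}
\left(\frac{b(x_j,x_i)\,b(y_i,y_j)}{(x_j-x_i)(y_i-y_j)}\right)^g .
\]
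Each index $i$ lies outside $\binom{n-1}{m}$ of the sets $S$. The theorem now follows from
(\ref{Q}) and Theorem~\ref{thm:compound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $x_i=1$, $y_j=-q$ and $\xi=2-q-q^{-1}$. Every zero entry then has weight $1+q$. The
weight of an entry $-1$ and the product $b(x_j,x_i)b(y_i,y_j)$ both equal $(1+q)^2\xi$.
Thus
\[
P_{n,m}(\vx,\vy)=(1+q)^{n^2-m}P_{n,m}(\xi),\qquad Z_n=(1+q)^{n^2-n}A_n(\xi).
\]
In Theorem~\ref{thm:multi} the powers of $1+q$ cancel by homogeneity, and we obtain the
determinant formula.

For positivity, regard the cells as vertices of a square grid. Label each horizontal edge
by the partial row sum to its left, and each vertical edge by the partial column sum above
it. Corners correspond to the labellings by $0$ and $1$ that vanish on the left and top
boundaries and satisfy
\[
\text{top}+\text{right}=\text{left}+\text{bottom}
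\]
at every cell.

The main diagonal splits the edges into two halves. The upper half contains the top and
right edges of the diagonal cells. For $v\in\{0,1,2\}^n$, let $\Gamma_{S,v}$ count the
labellings of the upper half that obey the rule at all cells above the diagonal, vanish on
the top boundary, equal the indicator of $S$ on the right boundary, and have
$\text{top}+\text{right}=v_i$ at the cell $(i,i)$. By transposition, the corresponding
count for the lower half is $\Gamma_{T,v}$. Hence
\[
P_{n,m}(1)=\Gamma\,\Gamma^{\mathsf T}
\]
is positive semidefinite. The symmetric matrix $P_{n,m}(\xi)$ is nonsingular for all
$\xi>0$ by the determinant formula. So it is positive definite at $\xi=1$, and by
continuity for all $\xi>0$.
\end{proof}

To treat odd $nk$, we allow bundles of different sizes $n_1,\dots,n_k$, so that the boards
are rectangles. Let $N^*(n_1,\dots,n_k)$ be the number of such arrays in which every line
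is admissible with sum $1$.

\begin{lemma}\label{lem:odd}
If $n$ and $k$ are odd, then $N(n,k)=\dfrac k2\,N^*(n+1,n,\dots,n)$.
\end{lemma}

\begin{proof}
In an array counted by $N^*(n+1,n,\dots,n)$, consider the first line of the large bundle.
It consists of the first row of a board $B$ and the first column of the next board. Each of
its cells is an end cell of the line crossing it there. So it contains no $-1$, and
therefore exactly one $1$. (For $k=1$ it passes twice through the cell $(1,1)$, whose entry
must then be $0$.)

Transpose all boards and reverse their cyclic order, keeping the large bundle fixed. This
reverses every line, and so preserves admissibility with sum $1$. It also exchanges the two
halves of our line. Hence in exactly half of the arrays the $1$ lies in the first row of $B$.

Delete the line from such an array. The line that ended in the deleted $1$ remains
admissible, now with sum $0$. The other lines lose only zeros. We obtain a circular chained
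ASM whose line of sum $0$ ends in a column of $B$. The construction is reversible: insert a
new first line whose only $1$ lies on top of that column. By cyclic symmetry, there are
$N(n,k)/k$ chained ASMs of this kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Part (1) follows from Lemma~\ref{lem:odd} and Theorem~\ref{thm:known}.

Let $k=3$. Draw arrows pointing right or up on the edges labelled $0$, and left or down on
those labelled $1$. The ice rule holds on each board, and the arrows reverse across the
three seams between boards. Reversing all arrows on one board leaves a single such seam.
This identifies our arrays with the states of square ice on a three-bundle domain with
domain wall boundary conditions. Their number was found by Cantini and Sportiello \cite{CS}
(see \cite{CoS} for the statement in terms of square ice):
\[
N^*(b+c,\,c+a,\,a+b)=A_{a+b+c}\,PP(a,b,c).
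\]
Taking $(a,b,c)=(m,m,m)$ gives (2). Taking $(a,b,c)=(m,m+1,m+1)$ and using
Lemma~\ref{lem:odd} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
(1) Put $P=\bigoplus_{m=0}^nP_{n,m}(1)$. Let $J$ be the permutation matrix of complementation
on the subsets of $[n]$, and put $M=PJ$. If $nk$ is even, a circular chained ASM is the same
as a cyclic sequence of corners of types $(S_\ell,T_\ell)$ with
$T_\ell=[n]\setminus S_{\ell-1}$. Hence
\[
N(n,k)=\tr M^k .
\]

Let $\mu_i$ be the eigenvalues of the integer matrix $M$. By Theorem~\ref{thm:det}, $M$ is
similar to the symmetric matrix $P^{1/2}JP^{1/2}$, which is congruent to $J$. So the $\mu_i$
are real, with $2^{n-1}$ of each sign. Moreover
\[
\prod_i|\mu_i|=\det P=\prod_mA_n^{\binom{n-2}{m-2}}=A_n^{2^{n-2}}.
\]

(2) For $k\ge4$ we have $\sum|\mu_i|^k\le(\sum\mu_i^4)^{k/4}$. Also the sequence
$\sum_i\mu_i^{2r}$ is log-convex in $r$, by the Cauchy--Schwarz inequality. With
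Theorem~\ref{thm:known}, this gives for even $k\ge4$
\[
A_{2n}\left(\frac{A_{2n}}{H_n}\right)^{(k-4)/2}\le N(n,k)\le A_{2n}^{k/4}.
\]
It is known that $A_n\sim\text{const}\cdot\kappa^{n^2}n^{-5/36}$; see \cite{BF}. The product
in the definition of $H_n$ has order $n^{1/3}$, so
$H_n\sim\text{const}\cdot\kappa^{2n^2}n^{1/18}$. Substitution gives (2).

(3) For even $k$ and for $k\le3$, this follows from (2) and from Stirling's formula applied
to Theorems~\ref{thm:known} and \ref{thm:product}. Let $k\ge5$ be odd, and first let $n$ be
even. The upper bound $N(n,k)\le A_{2n}^{k/4}$ still holds. Since $M$ has nonnegative
entries,
\[
N(n,k)\ge\sum_S(M_{S,S})^k\ge2^{-n(k-1)}(\tr M)^k
=2^{-n(k-1)}\bigl(A_{n/2}^2H_{n/2}\bigr)^k .
\]
This proves (3) along even $n$.

It remains to show that $N(n,k)\le N(n+1,k)$ for odd $k$. We add a new first line to every
bundle. If $n$ is odd, add one line as in the proof of Lemma~\ref{lem:odd}. If $n$ is even,
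add a line of zeros to one bundle. Group the other $k-1$ bundles into consecutive pairs. To
each pair add two lines, with a $1$ at their crossing and zeros elsewhere. The result is a
circular chained ASM of order $n+1$. Deleting the first row and column of each board recovers
the original one.
\end{proof}

\section{Discussion}

The number $N(n,k)$ is now known exactly for $k\le4$, and to leading order for all $k$. For
$k\ge5$ the exact enumeration remains open, and a product formula seems unlikely. Indeed, for
$n=2$ the numbers $\mu_i$ are $1\pm\sqrt2$ and $\pm\sqrt2$, which gives $N(2,5)=2\cdot41$ and
$N(2,6)=2\cdot107$. We have not considered the linear chained ASMs of \cite{H}.

The $k$ boards form a cone of angle $k\pi/2$. The theory of Cardy and Peschel \cite{CP}
suggests a power of $n$ whose exponent is a linear combination of $k$ and $1/k$, with
coefficients depending on the parity of $k$. Fitting it to the four solved cases leads to the
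following prediction, which is consistent with Theorem~\ref{thm:allk}.

\begin{conjecture}
Fix $k$, and let $n\to\infty$ with $nk$ even. Then
$N(n,k)=\kappa^{kn^2}n^{\theta_k+o(1)}$, where
\[
\theta_k=\frac1{3k}-\frac k{18}\quad(k\text{ even}),\qquad
\theta_k=-\frac1{6k}-\frac k{18}\quad(k\text{ odd}).
\]
\end{conjecture}

Finally, Theorem~\ref{thm:det} shows that the cokernel of the integer matrix $P_{n,2}(1)$ is
an abelian group of order $A_n$. We do not know whether it acts simply transitively on the
$n\times n$ ASMs in a natural way.

\end{document}
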